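\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\R}{{\mathrm R}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\calu}{{\mathcal U}}
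\newcommand{\calv}{{\mathcal V}}
\newcommand{\calz}{{\mathcal Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The tilting theorem for Grassmannians]{An elementary proof of the
tilting theorem for Grassmannians in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz, Leuschke and Van den Bergh showed that suitable tensor products
of exterior powers of the tautological bundle form a tilting bundle on a
Grassmannian over any field. We give a short proof which uses only the
cohomology of projective bundles, Koszul complexes and Serre duality. It
needs neither Kempf vanishing nor the Littlewood--Richardson and Cauchy
formulas.
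\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$, with no assumption on its characteristic. A vector bundle
$\calt$ on a smooth projective $K$-variety $Y$ is \emph{tilting} when
$\Ext^i(\calt,\calt)=0$ for all $i>0$ and no proper thick subcategory of
$D^b(\coh Y)$ contains $\calt$. Such a bundle identifies $D^b(\coh Y)$ with
the bounded derived category of finite-dimensional right
$\End(\calt)$-modules.

\medskip

Let $F$ be a vector space of dimension $m$, let $0<l<m$, and let
$\GG=\Grass(l,F)$ be the variety of its $l$-dimensional subspaces. Put
\[
n=m-l\qquad\text{and}\qquad N=nl=\dim\GG .
\]
The universal subbundle $\calu$, of rank $l$, and the universal quotient
$\calv$, of rank $n$, fit into the exact sequence
\begin{equation}\label{eq:taut}
0\to\calu\to F\otimes_K\calo_\GG\to\calv\to0 .
\end{equation}
In agreement with \cite{BLVdB} we set $\calq=\calu^\vee$. We write
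$\calo(1)=\det\calq\cong\det\calv$. Denote by $B_{l,n}$ the set of
partitions whose diagram fits in a rectangle with $l$ rows and $n$ columns,
by $\alpha'$ the transpose of $\alpha$, and by $L^\alpha$ the Schur functor,
normalized so that $L^{(t)}=\Sym^t$.

\begin{theorem}[Kapranov \cite{Kap}]
In characteristic zero the bundle
$\calk=\bigoplus_{\alpha\in B_{l,n}}L^\alpha\calq$ is tilting.
\end{theorem}

Kaneda \cite{Kan} extended this to characteristic $p\ge m-1$, but it is
false for $\Grass(2,4)$ in characteristic two \cite[Example 1.2]{BLVdB}.
Buchweitz, Leuschke and Van den Bergh found a replacement for $\calk$ that
works over every field. For a sequence of integers $u=(u_1,\dots,u_s)$ let
$|u|=\sum_i u_i$, and if all $u_i\ge0$ let
\[
\Wedge^u\calq=\Wedge^{u_1}\calq\otimes\cdots\otimes\Wedge^{u_s}\calq .
\]
The purpose of this note is to give an elementary proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3 and Lemma 5.1]{BLVdB}}]\label{thm:main}
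Over any field $K$ the bundle
\[
\calt=\bigoplus_{\alpha\in B_{l,n}}\Wedge^{\alpha'}\calq
\]
is tilting. Moreover the bundles $\Wedge^{\alpha'}\calq$,
$\alpha\in B_{l,n}$, generate $D^b(\coh\GG)$ under shifts and cones alone.
\end{theorem}

We know of two earlier proofs. The one in \cite{BLVdB} filters
$\calt^\vee\otimes\calt$ by twisted Schur functors, using Boffi's
characteristic-free Littlewood--Richardson rule \cite{Bof}, and then applies
Kempf's vanishing theorem \cite{Kem} to $\GL(m)$ and to a Levi subgroup. For
generation it uses the characteristic-free Cauchy formula, followed by an
induction with good filtrations to return from Schur functors to exterior
powers. Efimov's proof \cite{Efi}, which works over $\ZZ$, goes through the
presentation of $\GG$ as a GIT quotient, the Cousin--Grothendieck spectral
sequence and the highest weight theory of polynomial representations.

The proof below involves no Schur functors and no representation theory.
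The vanishing of higher $\Ext$ groups is the case $r=2n$ of the next
statement.

\begin{proposition}\label{prop:van}
For all $r,d\ge0$ and $i>0$,
\[
H^i\bigl(\GG,\Wedge^d(\calq^{\oplus r})(-n)\bigr)=0 .
\]
If $d<N$, this also holds for $i=0$.
\end{proposition}

Call a sheaf \emph{acyclic} if all its cohomology vanishes, including $H^0$.
Acyclicity passes from any two terms of a short exact sequence to the third,
which makes it much easier to prove by induction than the vanishing of
higher cohomology alone. Our observation is that acyclicity suffices. The
Serre dual of the bundle in Proposition~\ref{prop:van} has a Koszul
resolution to the right whose first $N$ terms are acyclic. It therefore has
no cohomology in degrees below $N$, and $N$ is the dimension of $\GG$.

With Schur complexes in place of Koszul complexes, the same argument gives
the other vanishing result of \cite{BLVdB}. This is not needed for
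Theorem~\ref{thm:main} and is proved in \S\ref{sec:schur}.

\begin{proposition}[{\cite[Proposition 1.4]{BLVdB}}]\label{prop:schur}
Let $\alpha\in B_{l,n}$ and let $\beta$ be any partition. Then
$\Ext^i(\Wedge^{\alpha'}\calq,L^\beta\calq)$ is zero for $i>0$, and it is
zero for all $i$ when $|\beta|<|\alpha|$.
\end{proposition}

The later results of \cite{BLVdB}, on exceptional collections and
quasi-hereditary algebras, are deduced there from Theorem~\ref{thm:main} and
Proposition~\ref{prop:schur} by means of representation theory. We do not
revisit those deductions.

\medskip

Several of our ingredients have earlier sources. The acyclicity statement,
Lemma~\ref{lem:acyclic}, follows from a theorem of Raicu and VandeBogert
\cite[Theorem 3.1]{RV}, whose proof uses Andersen's strong linkage
principle; see also \cite[\S3.2]{BRRS}. We prove it by a direct induction,
whose initial step is the projective bundle argument used for non-dominant
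weights in \cite[\S3]{BLVdB}. Shifting cohomology along a resolution is a
standard device in the study of Castelnuovo--Mumford regularity
\cite[Appendix B]{Laz}. For generation we use the resolution of the diagonal
of Beilinson \cite{Bei} and Kapranov \cite{Kap}, as does \cite{BLVdB}, but
with the splitting principle in place of the Cauchy formula.

\section{Some preliminaries on vector bundles}\label{sec:prelims}

We recall four textbook facts, all valid in every characteristic. We write
$\NN=\{0,1,2,\dots\}$, and we say that a bundle is \emph{filtered by}
certain bundles if it has a finite filtration whose successive quotients
are among them.

Suppose that $\calb$ has a filtration with locally free successive quotients
$\calb_1,\dots,\calb_s$. Then $\Sym^d\calb$ and $\Wedge^d\calb$ have induced
filtrations whose successive quotients are, respectively,
\begin{equation}\label{eq:filt}
\bigotimes_{i=1}^s\Sym^{c_i}\calb_i
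\quad\text{and}\quad
\bigotimes_{i=1}^s\Wedge^{c_i}\calb_i
\qquad(c\in\NN^s,\ |c|=d);
\end{equation}
see \cite[Ex.\ II.5.16]{Har}. If the filtration of $\calb$ starts with the
subbundle $\calb_1$, then that of $\Sym^d\calb$ starts with $\Sym^d\calb_1$.

If $\calb$ has rank $e+1$ and $\pi$ is the projection of the bundle
$\PP(\calb)$ of rank one quotients of $\calb$, then \cite[Ex.\ III.8.4]{Har}
\begin{equation}\label{eq:proj}
\R\pi_*\calo_{\PP(\calb)}(d)=
\begin{cases}
\Sym^d\calb&\text{if }d\ge0,\\
0&\text{if }-e\le d<0.
\end{cases}
\end{equation}

An exact sequence of vector bundles $0\to\cala\to\calb\to\calc\to0$ gives,
for every $d\ge0$, an exact Koszul complex
\begin{equation}\label{eq:koszul}
0\to\Wedge^d\cala\to\Wedge^d\calb\to\cdots\to
\Wedge^{d-j}\calb\otimes\Sym^j\calc\to\cdots\to\Sym^d\calc\to0 .
\end{equation}
Indeed, locally $\calb=\cala\oplus\calc$. The complex
$\Wedge^\bullet\calb\otimes\Sym^\bullet\calc$ is then the tensor product of
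$\Wedge^\bullet\cala$ with the Koszul complex on the variables of the
polynomial algebra $\Sym^\bullet\calc$, and the latter complex resolves
$\calo$. Now take the part of total degree $d$.

Finally, $\Omega_\GG=\calu\otimes\calv^\vee$ has determinant $\calo(-m)$. As
$n-m=-l$, Serre duality for a vector bundle $\calm$ on $\GG$ reads
\begin{equation}\label{eq:serre}
H^i(\GG,\calm(-n))^\vee\cong H^{N-i}(\GG,\calm^\vee(-l)) .
\end{equation}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:van}}

For $0\le k\le n$ let $X_k$ be the variety of flags
\[
F=U_0\supset U_1\supset\cdots\supset U_k,\qquad\dim U_i=m-i .
\]
It carries tautological bundles $\calu_i$ and line bundles
$\call_i=\calu_{i-1}/\calu_i$. For $a\in\ZZ^k$ put
$\call^a=\call_1^{a_1}\otimes\cdots\otimes\call_k^{a_k}$. The map
$\pi\colon X_k\to X_{k-1}$ that forgets $U_k$ is the projective bundle
$\PP(\calu_{k-1})$. Its tautological quotient is $\call_k$, and its fibers
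have dimension $m-k\ge l$.

Let $X=X_n$, and let $f\colon X\to\GG$ send a flag to $U_n$. This is the
bundle of complete flags in $\calv$. Thus $f^*\calv$ has a filtration with
successive quotients $\call_n,\dots,\call_1$, and
$f^*\calo(1)\cong\call^{(1,\dots,1)}$. Since $f$ is a tower of projective
bundles, \eqref{eq:proj} and the projection formula give
\begin{equation}\label{eq:split}
\R f_*f^*M\cong M\qquad\text{for all }M\in D^b(\coh\GG).
\end{equation}
In particular a bundle on $\GG$ is acyclic as soon as its pullback to $X$ is.

\begin{lemma}\label{lem:acyclic}
Let $1\le k\le n$ and $a\in\ZZ^k$. If $a_i\ge-l$ for all $i$ and $|a|<0$,
then $\call^a$ is acyclic on $X_k$.
\end{lemma}

\begin{proof}
Write $a=(b,d)$ with $b\in\ZZ^{k-1}$. We show that $\R\pi_*\call^a$ is
acyclic, by induction on $k$ and, for fixed $k$, by induction on $d$. If
$d<0$, then $\R\pi_*\call^a=0$ by \eqref{eq:proj}, because
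$d\ge-l\ge-(m-k)$. This includes the case $k=1$.

If $d\ge0$, then $\R\pi_*\call^a$ is the left-hand side of the inclusion
\[
\call^b\otimes\Sym^d\calu_{k-1}\subset\call^b\otimes_K\Sym^dF
\]
of bundles on $X_{k-1}$. As $|b|<0$, the right-hand side is acyclic by the
induction on $k$. By \eqref{eq:filt}, applied to the tautological flag in
$F\otimes_K\calo$, the quotient is filtered by the bundles
\[
\call^{b+c}\otimes\Sym^{d-|c|}\calu_{k-1}=\R\pi_*\call^{(b+c,\,d-|c|)}
\qquad(c\in\NN^{k-1},\ 0<|c|\le d).
\]
Each sequence $(b+c,d-|c|)$ has entries $\ge-l$, sum $|a|$, and last entry
less than $d$. So the quotient is acyclic by the induction on $d$, and hence
so is the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:van}]
Put $\calm=\Wedge^d(\calq^{\oplus r})$, so that
$\calm^\vee=\Wedge^d(\calu^{\oplus r})$. Apply \eqref{eq:koszul} to the
direct sum of $r$ copies of \eqref{eq:taut}. This gives an exact sequence
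\begin{equation}\label{eq:res}
0\to\calm^\vee\to\calc^0\to\calc^1\to\cdots\to\calc^d\to0
\end{equation}
with $\calc^j=\Wedge^{d-j}(F^{\oplus r})\otimes_K\Sym^j(\calv^{\oplus r})$.
Set $\calc^j=0$ for $j>d$. By \eqref{eq:filt},
\begin{equation}\label{eq:linear}
f^*\calc^j\text{ is filtered by the }\call^c
\text{ with }c\in\NN^n\text{ and }|c|=j .
\end{equation}
Twisting by $\calo(-l)$ replaces $c$ by $(c_1-l,\dots,c_n-l)$, whose sum is
$j-N$. So Lemma~\ref{lem:acyclic} shows that $\calc^j(-l)$ is acyclic for
$j<N$.

Let $\calz^j$ be the kernel of $\calc^j(-l)\to\calc^{j+1}(-l)$, so that
$\calz^0=\calm^\vee(-l)$. Serre duality \eqref{eq:serre} and the exact
sequences $0\to\calz^j\to\calc^j(-l)\to\calz^{j+1}\to0$ for $0\le j<N$ give
\[
H^i(\calm(-n))^\vee\cong H^{N-i}(\calz^0)\cong H^{N-i-1}(\calz^1)
\cong\cdots\cong H^{-i}(\calz^N).
\]
The last group is zero for $i>0$. If $d<N$, then $\calz^N=0$ and it is zero
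for $i=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I=\{0,\dots,l\}^n$. Up to the order of the tensor factors, the bundles
$\Wedge^{\alpha'}\calq$ with $\alpha\in B_{l,n}$ are exactly the
$\Wedge^u\calq$ with $u\in I$. Hence $\calt$ is a direct summand of
\[
\cale=\bigoplus_{u\in I}\Wedge^u\calq=\Wedge^\bullet(\calq^{\oplus n}).
\]
The wedge product into $\det(\calq^{\oplus n})=\calo(n)$ is a perfect pairing
on $\cale$. Therefore $\cale^\vee\cong\cale(-n)$ and
\[
\cale^\vee\otimes\cale\cong\Wedge^\bullet(\calq^{\oplus2n})(-n).
\]
Proposition~\ref{prop:van} now gives $\Ext^i(\calt,\calt)=0$ for $i>0$.

For generation, let $p$ and $q$ be the projections from $X\times\GG$ to $X$
and $\GG$. The composite $q^*\calu\to F\otimes_K\calo\to p^*f^*\calv$ is a
section of the rank $N$ bundle $f^*\calv\boxtimes\calq$. Its zero scheme
parametrizes the pairs $(U_\bullet,U)$ with $U\subset U_n$, that is, with
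$U=U_n$. This is the graph $\Gamma$ of $f$, which has codimension $N$ in the
smooth variety $X\times\GG$. So $\calo_\Gamma$ is resolved by the Koszul
complex of the section, with terms $\Wedge^j(f^*\calv^\vee\boxtimes\calu)$.
The bundle $f^*\calv^\vee\boxtimes\calu$ has a filtration with the $n$
successive quotients $\call_i^{-1}\boxtimes\calu$. By \eqref{eq:filt} the
Koszul terms are thus filtered by the bundles
\[
\call^{-u}\boxtimes\Wedge^u\calu\qquad(u\in I),
\]
and $\calo_\Gamma$ lies in the triangulated subcategory which these generate.

Given $M\in D^b(\coh\GG)$, apply the exact functor
$\R q_*(p^*f^*M\otimes^{\mathrm L}-)$. It takes $\calo_\Gamma$ to
$\R f_*f^*M$, which is $M$ by \eqref{eq:split}. It takes
$\call^{-u}\boxtimes\Wedge^u\calu$ to
\[
\bigoplus_{t\in\ZZ}H^t(X,f^*M\otimes\call^{-u})\otimes_K\Wedge^u\calu\,[-t],
\]
a finite direct sum of shifts of $\Wedge^u\calu$. So the $\Wedge^u\calu$,
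$u\in I$, generate $D^b(\coh\GG)$ under shifts and cones. Duality is an
exact anti-equivalence of $D^b(\coh\GG)$, so the same holds for their duals
$\Wedge^u\calq$.
\end{proof}

\begin{remark}
The version over $\ZZ$ \cite[Theorem 7.13]{Efi} also follows. The higher
cohomology of $\calt^\vee\otimes\calt$ vanishes on every fiber of
$\GG_\ZZ\to\Spec\ZZ$. By cohomology and base change it vanishes on
$\GG_\ZZ$, and $\End(\calt)$ is free of finite rank. In the generation
argument the image of $\call^{-u}\boxtimes\Wedge^u\calu$ becomes the tensor
product of $\Wedge^u\calu$ with a bounded complex of finitely generated free
abelian groups, and nothing else changes.
\end{remark}

\section{Some comments on Schur functors}\label{sec:schur}

The proof of Proposition~\ref{prop:van} used nothing about $\calm$ except
the existence of a resolution \eqref{eq:res} with the property
\eqref{eq:linear}. For Schur functors such a resolution comes from the Schur
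complex; see \cite[\S V.1]{ABW} or \cite[\S2.4 and Ch.~2, Ex.~21]{Wey}.

\begin{theorem}[Akin--Buchsbaum--Weyman]\label{thm:abw}
Let $0\to\cala\to\calb\to\calc\to0$ be an exact sequence of vector bundles
and let $\beta$ be a partition. There is an exact sequence
\[
0\to\calp_{|\beta|}\to\cdots\to\calp_0\to L^\beta\calc\to0
\]
in which $\calp_j$ is the value at $(\cala,\calb)$ of a strict polynomial
functor in two variables, homogeneous of bidegree $(j,|\beta|-j)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:schur}]
Pad $\alpha'$ with zeros to length $n$ and put
$u=(l-\alpha'_1,\dots,l-\alpha'_n)$. Since
$(\Wedge^t\calq)^\vee\cong(\Wedge^{l-t}\calq)(-1)$, we have
\[
\Ext^i(\Wedge^{\alpha'}\calq,L^\beta\calq)\cong H^i(\GG,\calm(-n)),
\qquad\calm=\Wedge^u\calq\otimes L^\beta\calq .
\]
Here $\calm$ is a tensor product of Schur functors of $\calq$, of total
degree $d=N-|\alpha|+|\beta|$. Resolve each factor by applying
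Theorem~\ref{thm:abw} to the dual of \eqref{eq:taut}, and tensor the
resolutions together. We obtain a resolution
$0\to\calp_d\to\cdots\to\calp_0\to\calm\to0$ in which $\calp_j$ is the
bundle associated with $\calv^\vee$ and a polynomial representation of
$\GL(n)$ of degree $j$.

The weights of such a representation are vectors $c\in\NN^n$ with $|c|=j$,
and its restriction to the triangular matrices is filtered by the
corresponding characters. On $X$ the structure group of $\calv^\vee$ reduces
to the triangular matrices, so $f^*\calp_j$ is filtered by the $\call^{-c}$.
Hence the bundles $\calc^j=\calp_j^\vee$ satisfy \eqref{eq:res} and
\eqref{eq:linear}. The proof of Proposition~\ref{prop:van} then shows that
$H^i(\GG,\calm(-n))=0$ for $i>0$, and also for $i=0$ if $d<N$, that is, if
$|\beta|<|\alpha|$.
\end{proof}

\begin{remark}
One can see where the method stops short of Kapranov's bundle $\calk$ in
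small characteristic, as it must. The Serre dual of
$\Ext^i(\Sym^2\calq,-)$ involves $\Sym^2\calq$, which for $l=2$ is a twist of
$\Sym^2\calu$. The substitute for \eqref{eq:koszul} would be
\[
0\to\Sym^2\calu\to\Sym^2F\otimes_K\calo_\GG\to F\otimes_K\calv
\to\Wedge^2\calv\to0 .
\]
In characteristic two this complex is not exact, because the middle map
kills all squares.
\end{remark}

\end{document}
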